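\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\M}{{\cal M}}
\newcommand{\Edges}{\operatorname{Edges}}
\newcommand{\card}{\operatorname{card}}

\begin{document}

\title{Factorisation of edge correlations for polygonal Markov fields in the plane: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract} {\it We study the consistent polygonal Markov fields of Arak and Surgailis with nodes of order two and a general activity measure. Schreiber showed that their higher order edge correlations factorise whenever an associated graph, the augmented precedence graph, has no cycles. We give a short self-contained proof of this theorem. The growing convex windows of the original argument are replaced by a straight cut along one edge, and its classification of minimal configurations by an induction of a few lines. We also show by an example that the augmentation of the graph cannot be dropped, even for rectangular fields.}

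\section{Introduction}

Polygonal Markov fields are random systems of disjoint polygonal contours in the plane. They go back to Arak \cite{A1}, and their theory was developed by Arak \& Surgailis \cite{AS1,AS2} and Arak, Clifford \& Surgailis \cite{ACS}. At one value of the temperature, the {\it consistent regime}, such a field is traced by particles on a line which are born, change velocity and annihilate. This {\it dynamic representation} gives the partition function and the correlations of the first two orders.

Correlations of higher order were studied by Schreiber \cite{SC08}. His main factorisation result, Theorem 5 there,\footnote{Statements of \cite{SC08} are numbered as in the arXiv version.} says that the events of passing through given points in given directions are infinitesimally independent if the {\it augmented precedence graph} of these data is acyclic. The proof has two parts. In the probabilistic part, a generalised dynamic representation is built on an arbitrary growing family of convex sets, and the family is then fitted to the data. This allows one to remove a point whose line misses the convex hull of the other points. In the geometric part, such a point is found by classifying the minimal configurations which have none, with separate cases for odd and even size. The later polygonal web formula \cite{SC09} covers non-factorising correlations too, but it is itself built on the generalised representation and assumes an absolutely continuous activity measure. We know of no other proof.

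This paper has two aims.
\begin{itemize}
\item The first is to prove the factorisation theorem, in its full generality, more simply. We keep Schreiber's plan of removing points one at a time, and replace both parts of the proof. To remove a point we cut the domain along its line, which reduces the claim to the identity $e^{-u}+\int_0^u e^{-s}\,ds=1$. To find a removable point we look at a last point of the graph and use induction. The only further ingredient is the classical particle construction with a straight time axis, which we prove in the form needed.
\item The second is to show that acyclicity of the plain, non-augmented precedence graph is not sufficient. This answers a question raised in Subsection 5.2 of \cite{SC08}. Our example is a rectangular field, so it also shows that the characterisation stated for such fields in Theorem 6 of \cite{SC08} is not correct.
\end{itemize}

Section \ref{FIELDS} defines the fields. Section \ref{CONSIS} contains the particle construction. The factorisation theorem is proved in Subsections \ref{REMOVE} and \ref{GENERAL}, and the example, which plays no part in the proof, is given in Subsection \ref{RECT}. No result of \cite{SC08} is used.

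\section{Non-homogeneous polygonal fields}\label{FIELDS}

Write $[[A]]$ for the set of lines hitting $A\subseteq{\mathbb R}^2$, and $l[e]$ for the line carrying a segment $e$. The {\it activity measure} $\M$ is any Borel measure on lines such that
\begin{description}
\item{\bf (M1)} $\M([[A]])<\infty$ for bounded Borel sets $A$,
\item{\bf (M2)} $\M([[\{x\}]])=0$ for every point $x$.
\end{description}
By {\bf (M2)}, the mass $\M([[e]])$ is additive under subdivision of a segment $e$, and continuous as an endpoint slides along $l[e]$. Take a segment $\overline{zb}$, and let $z_\lambda$ be the point where a line $\lambda$ crosses it. The map $\lambda\mapsto\M([[\overline{zz_\lambda}]])$ then sends the restriction of $\M$ to $[[\overline{zb}]]$ to Lebesgue measure on $[0,\M([[\overline{zb}]])]$. Hence
\begin{equation}\label{ONE}
e^{-\M([[\overline{zb}]])}+\int_{[[\overline{zb}]]}e^{-\M([[\overline{zz_\lambda}]])}\,\M(d\lambda)=1.
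\end{equation}

A {\it domain} is a non-empty bounded open convex set $D$. A {\it configuration} in $D$ is a finite graph $\gamma$ in $\bar D$ with straight edges, in which edges meet only at common endpoints, no two edges are collinear, vertices in $D$ have degree two, and vertices on $\partial D$ have degree one. Its energy is
$$L(\gamma):=\sum_{e\in\Edges(\gamma)}\M([[e]]).$$
For a finite set $S\subseteq[[D]]$, let $\Gamma_D(S)$ consist of the configurations with exactly one edge on each line of $S$ and no other edges. The {\it weight} of a set $G$ of configurations, with the lines of $S$ {\it prescribed}, is
\begin{equation}\label{WEIGHT}
w_D^S(G):=\sum_{n\geq0}\frac1{n!}\int_{[[D]]^n}\ \sum_{\gamma\in G\cap\Gamma_D(S\cup\{\lambda_1,\ldots,\lambda_n\})}e^{-L(\gamma)}\;\M(d\lambda_1)\cdots\M(d\lambda_n).
\end{equation}
We call the $\lambda_j$ {\it free} lines. The factor $1/n!$ only removes their labelling, so the weight element of $\gamma$ is $e^{-L(\gamma)}$ times one factor $\M(d\lambda)$ for each free line.

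Let $Z_D$ be the total mass of $w_D^\emptyset$; Lemma \ref{INFLOW} will show that it is finite. The consistent field ${\cal A}^{\M}_D$ is the random configuration with law $w_D^\emptyset/Z_D$. The whole-plane field ${\cal A}^{\M}$ is, by definition, the field whose restriction to each domain $D$ has this law. We work in an arbitrary fixed $D$, so our results apply to ${\cal A}^{\M}$ as well.

A finite set of lines hitting $D$ is {\it generic in $D$} if no three of them are concurrent and no two meet on $\partial D$. By {\bf (M2)} and Fubini's theorem, almost every tuple of lines in $[[D]]$ is generic, and a generic set stays generic after adding almost any tuple of free lines. Null sets of free lines are ignored from now on.

\section{The consistent regime}\label{CONSIS}

We need one property of the model: the total weight to the right of a vertical cut does not depend on what enters through the cut. The proof is the dynamic representation of Arak \& Surgailis \cite[Section 4]{AS1}, see also \cite[Theorem 1]{SC08}, run with some of the particles prescribed.

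Use coordinates $(t,y)$ and fix $a\in{\mathbb R}$. Put $Q:=D\cap\{t>a\}$ and $I:=D\cap\{t=a\}$, where $Q$ is assumed non-empty and $I$ may be empty. For a finite set $A$ of lines crossing $I$, let $W(A)$ be the $w_Q^A$-weight of the configurations in $Q$ whose edges touching $I$ are exactly those carried by $A$.

\begin{lemma}\label{INFLOW}
For every $A$ generic in $Q$ we have $W(A)=e^c$, where
$$c:=\M([[Q]]\setminus[[I]])+\tfrac12(\M\times\M)(\{(\lambda,\lambda'):\ \lambda,\lambda'\mbox{ cross in }Q\})<\infty.$$
In particular, taking $I=\emptyset$, we get $Z_D<\infty$.
\end{lemma}

\paragraph{Proof}
Order the plane lexicographically, and orient each line, vertical ones included, in the increasing direction. A {\it particle} at a point $z$ of a line which leaves $Q$ at $b$ moves according to the probability distribution (\ref{ONE}). It either runs to $b$ and stops, or runs to $z_\lambda$, turns onto $\lambda$ and repeats the step. Each step is the last with conditional probability at least $e^{-\M([[Q]])}$, so the trajectory almost surely has finitely many legs. The probability element for it to begin with the segments $s_0,\ldots,s_r$, the last of which may be only part of a leg, is
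\begin{equation}\label{PATH}
\prod_{j=0}^r e^{-\M([[s_j]])}\prod_{j=1}^r\M(dl[s_j]).
\end{equation}
Start independent particles as follows:
\begin{itemize}
\item one along each line of $A$, from its point on $I$;
\item one along each line of a Poisson process with intensity $\M$ on $[[Q]]\setminus[[I]]$, from its entry point to $Q$;
\item two for each pair in a Poisson process of unordered pairs of lines crossing in $Q$, with intensity $\frac12\M\times\M$, from the crossing point and one along each line.
\end{itemize}
The two independent Poisson processes have total intensity $c$, so there are finitely many particles. Almost surely the lines they use are distinct and generic in $Q$. Find the first point where two trajectories meet, common starting points excepted. Cut both there, set them aside, and repeat with the others. The output is a configuration counted in $W(A)$.

Conversely, split a configuration $\gamma$ counted in $W(A)$ into increasing paths, at the local minima and maxima of the order along $\gamma$. Each path starts in one of the three ways listed. The output equals $\gamma$ if and only if the particles start exactly as these paths do and every trajectory begins with its path. Necessity is clear. For sufficiency, the paths do not cross, so the successive cuts occur at the local maxima of $\gamma$ inside $Q$, in increasing order.

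The starting data contribute $e^{-c}$ and a factor $\M(d\lambda)$ for each free starting line. Together with (\ref{PATH}), this shows that the output has probability element $e^{-c}w_Q^A(d\gamma)$. The total probability is $1$, so $W(A)=e^c$. $\Box$

\section{Correlations in the consistent regime}\label{CORR}

\subsection{Edge correlations and precedence graphs}

The notions in this subsection are those of \cite[Section 5]{SC08}. Let $\pi_l$ denote orthogonal projection onto a line $l$. For points $x_1,\ldots,x_k\in D$, the {\it edge correlation} $\sigma^{\M}[dl_1,x_1;\ldots;dl_k,x_k]$ is the probability element for the field to have, for every $i$, an edge which contains $\pi_{l_i}(x_i)$ and whose line is in $dl_i$. Formally it is the measure on $k$-tuples of lines which gives a set $B$ the mass
$${\mathbb E}\card\{(e_1,\ldots,e_k)\mbox{ distinct edges}:\ (l[e_i])_{i=1}^k\in B,\ \pi_{l[e_i]}(x_i)\in e_i\mbox{ for all }i\}.$$

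A {\it marker} is a pair $(l,x)$ with $x\in l$. For markers with distinct lines and with points in $D$, put
$$Z_D(l_1,x_1;\ldots;l_k,x_k):=w_D^{\{l_1,\ldots,l_k\}}(\{\gamma:\ \mbox{for all $i$, the edge on $l_i$ contains $x_i$}\}).$$
For $k=0$ this is $Z_D$. In the $n$-th term of (\ref{WEIGHT}) there are $n!/(n-k)!$ ways to choose the free lines which carry $e_1,\ldots,e_k$. Therefore, on the set of tuples for which all $\pi_{l_i}(x_i)$ lie in $D$,
\begin{equation}\label{DENS}
\sigma^{\M}[dl_1,x_1;\ldots;dl_k,x_k]=\frac{Z_D(l_1,\pi_{l_1}(x_1);\ldots;l_k,\pi_{l_k}(x_k))}{Z_D}\prod_{i=1}^k\M(dl_i).
\end{equation}

A collection of markers $(l_i,x_i)_{i=1}^k$ is in {\it general position} if $x_i\notin l_j$ whenever $i\neq j$. It {\it factorises} if, for every domain containing its points, the measure (\ref{DENS}) equals $\prod_i\M(dl_i)$ on a neighbourhood of $(l_1,\ldots,l_k)$. It {\it factorises collectively on all scales} if every subcollection of $(\alpha l_i,\alpha x_i)_{i=1}^k$ factorises, for every $\alpha>0$.

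The vertices of the {\it precedence graph} ${\cal G}$ are the points $x_i$ and the crossings $y_{ij}$ of $l_i$ and $l_j$. Its edges join consecutive vertices on each $l_i$ and are directed away from $x_i$. Of the four angles formed by two crossing lines $l_i,l_j$, the {\it trap region} is the one with neither $x_i$ nor $x_j$ on its boundary. Thus
\begin{equation}\label{TRAP}
x\mbox{ is in the trap region of }l_i,l_j\iff l_i\mbox{ separates $x$ from $x_j$, and $l_j$ separates $x$ from $x_i$.}
\end{equation}
The right-hand condition cannot hold for parallel lines. The {\it augmented precedence graph} ${\cal G}^+$ is ${\cal G}$ with an extra edge $y_{ij}\to x_m$ whenever $x_m$ is in the trap region of $l_i,l_j$.

\subsection{Removing an outer marker}\label{REMOVE}

Call a marker of a collection in general position {\it outer} if all the other points of the collection lie on the same side of its line. The next lemma is a pointwise form of Lemma 3 in \cite{SC08}, which was deduced there from the generalised dynamic representation. We obtain it by taking the line of the outer marker as the cut in Lemma \ref{INFLOW}. A related device, a spatial axis approaching an edge, is used for second order correlations in the proof of Theorem 4 in \cite{SC08}.

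\begin{lemma}\label{OUTER}
Let $(l_i,x_i)_{i=1}^k$ be in general position, with points in $D$ and lines generic in $D$. If $(l_k,x_k)$ is outer, then
$$Z_D(l_1,x_1;\ldots;l_k,x_k)=Z_D(l_1,x_1;\ldots;l_{k-1},x_{k-1}).$$
\end{lemma}

\paragraph{Proof}
Choose coordinates in which $l_k=\{t=0\}$ and $x_1,\ldots,x_{k-1}$ lie in $P:=D\cap\{t<0\}$. Put $Q:=D\cap\{t>0\}$ and $I:=D\cap l_k$. Cut a configuration into three parts: its {\it past} in $P$, its edge on $l_k$ if there is one, and its {\it future} in $Q$. The energy is additive. Charge each free line to the first of these parts in which it carries a segment; the weight element is then the product of those of the parts.

On both sides of the claimed identity the past ranges over the configurations counted in $Z_P(l_1,x_1;\ldots;l_{k-1},x_{k-1})$. Fix a past, and call its vertices on $I$ {\it arrivals}. It suffices to show that on both sides its completions have total weight $e^c$, with $c$ as in Lemma \ref{INFLOW}.

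On the right-hand side, genericity excludes vertices of the full configuration on $I$. So every arriving edge continues into $Q$ and nothing else enters through $I$. Lemma \ref{INFLOW} gives the weight $e^c$.

On the left-hand side there is an edge $e\ni x_k$ on $l_k$, and it cannot run past an arrival. Let $b$ be the first arrival above $x_k$, or the upper end of $I$ if there is none. There are two possibilities for the part of $e$ above $x_k$.
\begin{itemize}
\item It ends at $b$. If $b$ is an arrival, it becomes a vertex and the arriving edge does not continue. The weight is $e^{-\M([[\overline{x_kb}]])}$.
\item It ends before $b$. This endpoint is not an arrival, so its second edge leads into $Q$. That edge lies on a new free line $\lambda\in[[\overline{x_kb}]]$, since $l_1,\ldots,l_{k-1}$ already have their edges in the past. The weight is $e^{-\M([[\overline{x_kz_\lambda}]])}\M(d\lambda)$.
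\end{itemize}
By (\ref{ONE}) these weights add up to $1$. The same holds, independently, for the part of $e$ below $x_k$. Once both ends are chosen, the future is any configuration in $Q$ entered through $I$ by exactly the continuing arrivals and the new lines. These lines are generic in $Q$, so by Lemma \ref{INFLOW} the futures have weight $e^c$ whichever ends were chosen. The total is $1\cdot1\cdot e^c$. $\Box$

\subsection{Collective factorisation for general activity measures}\label{GENERAL}

It remains to find outer markers. Their existence is also the geometric core of the proof in \cite{SC08}; the following argument avoids the classification carried out there.

\begin{lemma}\label{EXIST}
If a collection in general position has acyclic ${\cal G}^+$, then each of its non-empty subcollections has an outer marker.
\end{lemma}

\paragraph{Proof}
We use induction on the size of the subcollection, size one being trivial. By acyclicity it has a point $x_m$ from which none of its other points can be reached in ${\cal G}^+$. If $(l_m,x_m)$ is outer, we are done. Otherwise delete it and take an outer marker $(l_i,x_i)$ of what remains. Since $l_m$ has points of the subcollection on both sides, it separates $x_i$ from one of them, say $x_j$. If $l_i$ separated $x_m$ from $x_j$, then (\ref{TRAP}) would give a directed path from $x_m$ through $y_{im}$ to $x_j$, contrary to the choice of $x_m$. So $x_m$ is on the same side of $l_i$ as $x_j$, and $(l_i,x_i)$ is outer in the whole subcollection. $\Box$

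\begin{theorem}[Schreiber {\cite[Theorem 5]{SC08}}]\label{MAIN}
Let $\M$ satisfy {\bf (M1)} and {\bf (M2)}. Every collection $(l_i,x_i)_{i=1}^k$ in general position with acyclic augmented precedence graph factorises collectively on all scales.
\end{theorem}

\paragraph{Proof}
By Lemma \ref{EXIST} we can number the markers so that, for each $i$, the points $x_1,\ldots,x_{i-1}$ lie strictly on one side of $l_i$. This property passes to subcollections and is preserved by scaling, so it is enough to show that it implies factorisation.

Take a domain $D$ containing the points. The property, general position and membership of the points in $D$ all persist when each $(l_i,x_i)$ is replaced by $(l_i',\pi_{l_i'}(x_i))$ with $l_i'$ close to $l_i$. Almost every such tuple $(l_i')$ is generic in $D$. For these tuples, $k$ applications of Lemma \ref{OUTER} show that the ratio in (\ref{DENS}) equals $1$. $\Box$

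\medskip
The case $k=1$ gives $\sigma^{\M}[dl,x]=\M(dl)$, so the product in the theorem is indeed the product of the first order correlations.

\subsection{Rectangular fields}\label{RECT}

A field is {\it rectangular} if $\M$ is carried by two directions. Theorem \ref{MAIN} covers such fields. Theorem 6 of \cite{SC08} asserts more for them, namely that acyclicity of ${\cal G}$ already implies collective factorisation on all scales. We show that this fails. The method is to carry the small-scale asymptotics of \cite[Subsection 5.2]{SC08} one order further.

Let $D:=(-1,6)^2$ and consider six markers in general position:
\begin{itemize}
\item horizontal lines $h_1,h_2$, marked at $(0,1)$ and $(5,4)$;
\item vertical lines $v_1,v_2,v_3,v_4$, marked at $(1,3)$, $(2,0)$, $(3,5)$ and $(4,2)$.
\end{itemize}
The collection is symmetric about $(5/2,5/2)$. Write $p_j:=(j,1)$ and $q_j:=(j,4)$ for its crossings. Parametrise horizontal lines by ordinate and vertical lines by abscissa. Let $\M_\delta$ have density $\delta$ on the horizontal lines with ordinate in $(2,3)$, and density $\delta^2$ on all other horizontal and vertical lines.

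\begin{proposition}\label{COUNTER}
The precedence graph of this collection is acyclic. For $\M=\M_\delta$, the ratio in (\ref{DENS}) is $1+\delta+O(\delta^2)$ as $\delta\to0$, uniformly over nearby tuples of horizontal and vertical lines. Hence the collection does not factorise for small $\delta>0$.
\end{proposition}

\paragraph{Proof}
List the marked points first, followed by $p_1,q_4,p_2,q_3,p_3,q_2,p_4,q_1$. Every edge of ${\cal G}$ points forward in this list, so ${\cal G}$ is acyclic.

We expand the numerator of (\ref{DENS}) in the number $n$ of free lines. The counts below do not change when the six lines are shifted slightly. Note that $m:=\M_\delta([[D]])=\delta+O(\delta^2)$.

{\it No free line.} The edges on $h_1$ and $v_1$ both reach $p_1$, so they join there. Likewise those on $h_2$ and $v_4$ join at $q_4$, and all other ends run to $\partial D$. There is thus one configuration. Its four vertical edges all cross the strip $2<y<3$, so its weight is $1-4\delta+O(\delta^2)$.

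{\it One free line.} Up to $O(\delta^2)$, only horizontal lines $\lambda$ in the strip contribute. The edges on $v_1$ and $v_4$ always reach $\lambda$, so the edge on $\lambda$ cannot run past either line. Its range of abscissae is therefore $[-1,1]$, $[4,6]$, or $[i,j]$ with integers $1\leq i<j\leq4$.

If this edge ends on $v_1$, then the edges on $h_1$ and $v_2$ join at $p_2$, and the edge on $v_2$ does not reach $\lambda$. If it does not end on $v_1$, then the edges on $h_1$ and $v_1$ join at $p_1$, and the edge on $v_2$ does reach $\lambda$. The symmetric statements hold for $v_4,h_2,v_3$. This excludes $[1,2]$ and $[3,4]$. Each of
$$[-1,1],\quad[1,3],\quad[1,4],\quad[2,3],\quad[2,4],\quad[4,6]$$
gives exactly one configuration, with all remaining ends running to $\partial D$. The contribution is $6\delta+O(\delta^2)$.

{\it Two or more free lines.} There are at most $4^NN!$ configurations on $N$ given lines. Indeed, orient each component and close each open path into a cycle. The configuration is determined by the resulting permutation of the lines, the set of first lines of open paths, and the direction of travel on each line. So these terms add up to at most
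$$\sum_{n\geq2}\frac{m^n}{n!}\,4^{n+6}(n+6)!=O(\delta^2).$$

The numerator is therefore $1+2\delta+O(\delta^2)$. By Lemma \ref{INFLOW}, the denominator is $Z_D=\exp(m+O(m^2))=1+\delta+O(\delta^2)$. The claim follows, as every neighbourhood of the six lines has positive product measure. $\Box$

\medskip
The step which fails in the proof of Theorem 6 of \cite{SC08} is the Hausdorff continuity of the growing hulls, which are taken with respect to horizontal and vertical segments. In our example the first crossing to be added is $p_1$ or, symmetrically, $q_4$. When the point moving down from $(1,3)$ towards $p_1$ reaches height $2$, the hull acquires at once the whole segment joining it to $(4,2)$. There is no conflict with Theorem \ref{MAIN}: the graph ${\cal G}^+$ of the example contains the cycle $(2,0)\to p_2\to(3,5)\to q_3\to(2,0)$.

\begin{thebibliography}{9}

\bibitem{A1} {\sc Arak, T.} (1982) On Markovian random fields with finite number of values, {\it 4th USSR--Japan Symposium on Probability Theory and Mathematical Statistics, Abstracts of Communications}, Tbilisi.

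\bibitem{AS1} {\sc Arak, T., Surgailis, D.} (1989) Markov fields with polygonal realizations, {\it Probab. Theory Related Fields} {\bf 80}, 543--579.

\bibitem{AS2} {\sc Arak, T., Surgailis, D.} (1991) Consistent polygonal fields, {\it Probab. Theory Related Fields} {\bf 89}, 319--346.

\bibitem{ACS} {\sc Arak, T., Clifford, P., Surgailis, D.} (1993) Point-based polygonal models for random graphs, {\it Adv. Appl. Probab.} {\bf 25}, 348--372.

\bibitem{SC08} {\sc Schreiber, T.} (2008) Non-homogeneous polygonal Markov fields in the plane: graphical representations and geometry of higher order correlations, arXiv:0802.2115.

\bibitem{SC09} {\sc Schreiber, T.} (2009) Polygonal web representation for higher order correlation functions of consistent polygonal Markov fields in the plane, arXiv:0905.0208.

\end{thebibliography}

\end{document}
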